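# Random cycles of the Gauss–Rényi system: every sample, sharp rates, and the quenched large deviation principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki and Takahasi proved that weighted fixed points of i.i.d. compositions of the Gauss and Rényi maps equidistribute for almost every sample. We prove an equidistribution theorem that is uniform over all compositions and has the optimal rate. It covers every generic sample of every stationary noise. For i.i.d. noise we show that the annealed convergence is exponential, and we find the exact quenched rate. We also prove a full quenched large deviation principle, and we express the Gauss–Rényi density through the Galois conjugates of the cycles.

## 1. Introduction

### 1.1 Setting

Let $T_0x=\{1/x\}$ on $(0,1]$ and $T_1x=\{1/(1-x)\}$ on $[0,1)$. For $u\in\{0,1\}^n$ put $T_u=T_{u_n}\circ\dots\circ T_{u_1}$, and let $N(u)$ be the number of zeros in $u$. The fixed points of $T_u$ are the *random cycles*. Define
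$$Z_u=\sum_{T_ux=x}|T_u'x|^{-1},\qquad \mathbb P_u=\frac1{Z_u}\sum_{T_ux=x}|T_u'x|^{-1}\delta_x,$$
$$V_u(x)=\frac1n\sum_{i=0}^{n-1}\delta_{T_{u_1\cdots u_i}x},\qquad \xi_u=\mathbb E_uV_u,$$
where $\mathbb E_u$ is expectation under $\mathbb P_u$.

Write $\mathcal M(X)$ for the probability measures on $X$ with the weak topology. Let $\mathcal I$ be the set of probability measures on $\Omega=\{0,1\}^{\mathbb N}$ invariant under the shift $\theta$. Let $\beta_p\in\mathcal I$ be the Bernoulli measure with weights $(1-p,p)$, and let $m_u\in\mathcal I$ be the measure on the orbit of $uuu\cdots$. Put $\omega|n=\omega_1\cdots\omega_n$. A sample $\omega$ is *generic* for $m$ if $m_{\omega|n}\to m$.

Throughout, $0<p<1$. The *Gauss–Rényi measure* $\lambda_p=h_p\,dx$ is the unique absolutely continuous probability fixed by $(1-p)(T_0)_*+p(T_1)_*$ [In, KKV]. The annealed objects are
$$Z_{p,n}=\sum_{|u|=n}\beta_p[u]Z_u,\qquad \xi_{p,n}=\frac1{Z_{p,n}}\sum_{|u|=n}\beta_p[u]Z_u\,\xi_u .$$

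### 1.2 Previous results

The best previous results known to me are those of Suzuki and Takahasi [ST2]. Their main theorem says that for $\beta_p$-almost every $\omega$,
$$\mathbb E_{\omega|n}F(V_{\omega|n})\to F(\lambda_p)\quad\text{for all continuous }F:\mathcal M([0,1])\to\mathbb R. \tag{1.1}$$
They also prove the annealed version, in which the left side is averaged with weights proportional to $\beta_p[u]Z_u$. In particular $\xi_{\omega|n}\to\lambda_p$ and $\xi_{p,n}\to\lambda_p$. No rate is given for these limits, and their bound on the normalising constant is $Z_u=e^{O(\sqrt n)}$.

They further prove an annealed large deviation principle (LDP). In the quenched case they obtain only an upper bound, with the annealed rate function, and remark that the resulting inequalities should not be optimal. They represent $h_p$ as a double limit.

Earlier work covers finitely many branches [ST1] and each of the two maps alone [T1, T2]. The recent quenched LDP of Liu, Zhou and Zhou [LZZ] concerns random homeomorphisms of compact spaces and does not apply here. The density $h_p$ is known to be $C^\infty$ [KMTV], and it has perturbative expansions near $p=0$ [BRS, TC].

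### 1.3 New results

On $\mathcal M([0,1])$ we use the Kantorovich distance and the discrepancy:
$$d(\alpha,\alpha')=\sup_{\mathrm{Lip}(f)\le1}|\alpha(f)-\alpha'(f)|,\qquad D(\alpha,\alpha')=\sup_y|\alpha[0,y]-\alpha'[0,y]|.$$
The letters $C,c$ denote positive absolute constants, which may change from line to line. Put
$$\rho=(2/3)^{1/6},\qquad \gamma=p+(1-p)\rho<1 .$$

**Theorem A (every sample, every noise).** We have $1/2\le Z_u\le3$ for every $u$. There is a continuous affine map $\lambda:\mathcal I\to\mathcal M([0,1])$ such that $\lambda(\beta_p)=\lambda_p$, each $\lambda(m)-m(\{1^\infty\})\delta_0$ is absolutely continuous, and the following hold.

(a) For $0<\varepsilon<1$, $n\ge e^{C/\varepsilon}$ and **every** $u\in\{0,1\}^n$,
$$\mathbb P_u\{d(V_u,\lambda(m_u))>\varepsilon\}\le\exp(-ne^{-C/\varepsilon}).$$

(b) For $n\ge2$,
$$\frac c{\log n}\le\max_{|u|=n}d(\xi_u,\lambda(m_u))\le\max_{|u|=n}\mathbb E_u\,d(V_u,\lambda(m_u))\le\frac C{\log n}.$$

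(c) For any $\omega\in\Omega$, (1.1) holds with a measure $\alpha$ in place of $\lambda_p$ if and only if $\lambda(m)=\alpha$ for every limit point $m$ of $(m_{\omega|n})$. In particular it holds, with limit $\lambda(m)$, for every generic sample of every $m\in\mathcal I$. The annealed version holds for every ergodic $m$.

**Theorem B (rates).**

(a) For every $u$, $\;|Z_u-1|+D(\xi_u,\lambda(m_u))\le C\rho^{N(u)}$.

(b) We have $|Z_{p,n}-1|\le C\gamma^n$ and $\frac16\big(\frac{1-p}3\big)^n\le D(\xi_{p,n},\lambda_p)\le C\gamma^n$.

(c) Let $f$ be continuous and of bounded variation, and put $E_n(\omega)=\xi_{\omega|n}(f)-\lambda_p(f)$. If $m\mapsto\lambda(m)(f)$ is constant, then $E_n\to0$ exponentially fast, $\beta_p$-almost surely. Otherwise there is $\tau>0$ such that $\sqrt nE_n$ converges in law under $\beta_p$ to $\mathcal N(0,\tau^2)$, and
$$\limsup_{n\to\infty}\sqrt{\frac n{2\log\log n}}\;|E_n|=\tau\qquad\beta_p\text{-almost surely}.$$
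The second case occurs whenever $f(0)\ne\lambda_p(f)$, for example for every nonconstant monotone $f$.

For the LDP, let $S=\{0,1\}\times\mathbb N$ and $\Sigma=S^{\mathbb N}$, with shift $\sigma$. A letter $(e,a)$ has *sign* $e$ and *digit* $a$. Write $\bar w$ for the sequence of signs of a word $w$.

A fixed point of $T_u$ has an itinerary $w\in S^n$ with $\bar w=u$, whose digits are the integer parts discarded along the orbit. Let $J_w$ be the closed interval associated with this itinerary (see §2). Let $L_w$ be the invariant probability on the orbit of $www\cdots$. Let $\mathcal M_m$ be the set of $\sigma$-invariant probabilities whose sign sequence has law $m$.

**Theorem C (quenched LDP).** Let $m\in\mathcal I$, and let $u(n)\in\{0,1\}^n$ satisfy $m_{u(n)}\to m$. Under $\mathbb P_{u(n)}$, the measures $L_w$ satisfy the full LDP in $\mathcal M(\Sigma)$ with the good convex rate function
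$$I_m(\mu)=\lim_{l\to\infty}\frac1l\sum_{w\in S^l}\mu[w]\log\frac{\mu[w]}{m[\bar w]\,|J_w|}\quad(\mu\in\mathcal M_m),\qquad I_m=\infty\ \text{ off }\mathcal M_m .$$
This function has exactly one zero. If $\mu\in\mathcal M_m$ has finite Lyapunov exponent $\chi(\mu)$, then $I_m(\mu)=\chi(\mu)-h(\mu)+h(m)$, where $h$ denotes entropy.

One may take $u(n)=\omega|n$ for any generic $\omega$. The contraction principle then gives the LDP for $V_{\omega|n}$ and for digit frequencies.

The quenched and annealed rate functions differ. At the point mass on $(0,1)^\infty$, $I_{\beta_p}$ is infinite. The annealed rate there is finite, because this cycle has annealed weight at least $\frac13((1-p)/3)^n$. So the quenched bound of [ST2] is indeed not optimal.

Every nonzero cycle $x$ is a quadratic irrational whose Galois conjugate $x^\dagger$ is negative (§7). Put
$$K(x,y)=\frac{x^\dagger(x^\dagger-1)}{(y-x^\dagger)^2},\qquad K(0,y)=0.$$

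**Theorem D (the density).** Uniformly in $y\in[0,1]$,
$$h_p(y)=\int K(x,y)\,d\xi_{p,n}(x)+O_p(n\gamma^n).$$
For every $\beta_p$-generic $\omega$ and every $y\in(0,1)$, we have $h_p(y)=\lim_n\int K(x,y)\,d\xi_{\omega|n}(x)$. Moreover $h_p$ is completely monotone and
$$\lim_{j\to\infty}\Big(\frac{|h_p^{(j)}(0)|}{(j!)^2}\Big)^{1/j}=\frac1{\log(1/p)}.$$
In particular $h_p$ is not real analytic at $0$.

**Method and credit.** The proofs rest on a Markov chain that describes the digits exactly. For the Gauss map alone, this chain and the use of its monotonicity are classical (Brodén, Borel, Lévy, Doeblin, Iosifescu; see [IK]). The key point here is that each Gauss step contracts the chain by a fixed factor, however long the intervening Rényi runs are. Section 5 uses Gordin's martingale method [Go]. The LDP for product measures in §6 is of the type due to Comets [Co] and Seppäläinen [Se], and we prove the version we need.

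**A convention.** The definition in [ST2] omits the fixed point $0$ when $\omega|n=1^n$ but $\omega\neq1^\infty$. For each sample this affects only finitely many $n$, and it changes the annealed weights by $O(p^n)$.

## 2. A Markov chain for the digits

The inverse branches are
$$\phi_{0,a}(x)=\frac1{a+x},\qquad\phi_{1,a}(x)=1-\frac1{a+x}.$$
Call $\mathsf n=(1,1)$ the *neutral* letter. For $w=s_1\cdots s_n$ put $\phi_w=\phi_{s_1}\circ\dots\circ\phi_{s_n}$ and $J_w=\phi_w[0,1]$. The intervals $J_w$ with $\bar w=u$ have disjoint interiors and cover the irrationals in $[0,1]$.

Each $\phi_s$ maps $(0,1]$ into $(0,1)$, and it strictly increases the denominator of any rational there. Since $\phi_w$ is an integer Möbius map of determinant $\pm1$, the number $|J_w|^{-1}$ is the product of the denominators of $\phi_w(0)$ and $\phi_w(1)$. Hence
$$|J_w|\le 1/(n+1).\tag{2.1}$$

Applying (2.1) to powers of $w$ shows that $\phi_w$ has a unique fixed point $x_w\in[0,1]$. It is $0$ if $w=\mathsf n^n$, and otherwise it is a quadratic irrational. Thus $w\mapsto x_w$ is a bijection from $\{w:\bar w=u\}$ onto the fixed points of $T_u$.

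The weight of $x_w$ is $W(w)=|\phi_w'(x_w)|$, which is invariant under cyclic rotation of $w$. Writing $u^{(i)}=u_{i+1}\cdots u_nu_1\cdots u_i$, we get
$$Z_{u^{(i)}}=Z_u,\qquad \xi_u=\frac1n\sum_{i<n}\mathbb P_{u^{(i)}}.\tag{2.2}$$

For $v>0$ define probability measures on $[0,1]$ by
$$\kappa_v=k_v\,dx,\qquad k_v(x)=\frac v{(1-x+vx)^2}.$$
Then $\kappa_1$ is Lebesgue measure, and for $v\ge1$,
$$1/v\le k_v\le v,\qquad|\partial_vk_v|\le1,\qquad|\partial_xk_v|\le2v(v-1).\tag{2.3}$$

For $s=(e,a)$ and $v\ge1$ set
$$t=v^{1-2e},\qquad b=a-1+t,\qquad\psi_s(v)=1+\frac1b,\qquad P_s(v)=\frac t{b(b+1)}.$$
Since $k_v(1-x)=k_{1/v}(x)$, both $k_v(\phi_sx)|\phi_s'(x)|$ and $P_s(v)k_{\psi_s(v)}(x)$ equal $t/(b+x)^2$. Iterating, with $\psi_w=\psi_{s_n}\circ\dots\circ\psi_{s_1}$, gives
$$k_v(\phi_wx)\,|\phi_w'(x)|=P_w(v)\,k_{\psi_w(v)}(x).\tag{2.4}$$
Here $P_w(v)$ is the product of the one-step factors. Integrating (2.4) shows that $P_w(v)=\kappa_v(J_w)$.

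Identity (2.4) has a probabilistic meaning. Prescribe the signs and draw $x$ from $\kappa_{v_0}$. Then $v_i=\psi_{s_1\cdots s_i}(v_0)$ is a Markov chain on $[1,\infty)$ with transition operators
$$U_eg(v)=\sum_aP_{e,a}(v)\,g(\psi_{e,a}(v)).$$
Given $s_1,\dots,s_i$, the $i$-th iterate of $x$ has law $\kappa_{v_i}$. In particular $(T_0)_*$ and $(T_1)_*$ preserve the class $\mathcal C$ of mixtures of the measures $\kappa_v$, $v\geq1$.

From the definitions,
$$\psi_{\mathsf n}(v)=v+1,\qquad P_{\mathsf n^l}(v)=\frac v{v+l},\qquad\psi_s(v)\in(1,2]\ \text{ for }s\ne\mathsf n.\tag{2.5}$$
Also $|d\log\psi_s/d\log v|=P_s(v)$. This is always at most $1$, and at most $1/2$ when the sign is $0$. After the first zero the state lies in $[1,2]$. Hence, if $N=N(\bar w)\ge1$,
$$P_w(v)\le2^{-N},\qquad|\log\psi_w(v)-\log\psi_w(v')|\le2^{1-N}\qquad(v,v'\ge1).\tag{2.6}$$
Finally, (2.4) with $v=1$ gives
$$|\phi_w'(x)|=|J_w|\,k_{\psi_w(1)}(x),\qquad 1\le\psi_w(1)\le n+1.\tag{2.7}$$
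So $W(w)\le(n+1)|J_w|$ always, and $\frac12|J_w|\le W(w)\le2|J_w|$ if the last letter of $w$ is not neutral.

Write $U_u=U_{u_1}\cdots U_{u_n}$. Let $\operatorname{osc}$ and $\operatorname{var}$ denote oscillation and total variation on $[1,\infty)$.

**Lemma 1.** The operator $U_1$ preserves the direction of monotonicity, and $U_0$ reverses it. For $g$ of bounded variation,
$$\operatorname{osc}(U_ug)\le2\,(2/3)^{N(u)}\operatorname{var}g .$$

*Proof.* Let $X\ge0$ satisfy $\Pr(X\ge y)=1/(1+y)$, and put $b(t)=t+\lfloor tX\rfloor$. Then $\Pr(b(t)\ge t+j)=t/(t+j)$ for integers $j\ge0$. Therefore
$$U_eg(v)=\mathbb E\,G(b(v^{1-2e})),\qquad G(b)=g(1+1/b).$$
The first assertion follows because $b(t)$ increases with $t$.

By the Jordan decomposition, we may assume that $g$ is monotone. Put $[g]=|g(2)-g(1)|$. We claim that
$$[U_eg]\le\tfrac23\operatorname{osc}g .$$
Normalise so that $G$ is nondecreasing with values in $[0,1]$. For $e=0$ and $e=1$ respectively, the claim follows from
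$$0\le\mathbb EG(b(2))-\mathbb EG(b(1))\le\big(\tfrac13G(2)+\tfrac23\big)-\tfrac12G(2)\le\tfrac23,$$
$$0\le\mathbb EG(b(1))-\mathbb EG(b(\tfrac12))\le\big(\tfrac12G(1)+\tfrac12\big)-\tfrac13G(1)\le\tfrac23 .$$

Let $B=1^k0$ with $k\ge0$. By (2.5), $U_Bg$ is unchanged if we replace $g(v)$ by $g(\min(v,2))$, whose oscillation is $[g]$. Markov operators do not increase oscillation, so $\operatorname{osc}U_Bg\le[g]$. Applying the claim to the first factor of $U_B$ gives $[U_Bg]\le\frac23[g]$.

Now $u$ consists of $N(u)$ such blocks followed by a run of ones. If $N(u)\ge1$, we obtain $\operatorname{osc}U_ug\le(2/3)^{N(u)-1}\operatorname{osc}g$. The case $N(u)=0$ is trivial. ∎

**Lemma 2.** Let all signs be $1$. Put $r_0=1$, and let $r_j=\Pr(s_j\ne\mathsf n)$ for the chain started at $v_0=1$. Then
$$\sum_{l=0}^k\frac{r_{k-l}}{l+1}\le1,\qquad\frac c{\log(k+2)}\le r_k\le\frac1{\log(k+2)}.$$
From any initial state, $\Pr(s_j\ne\mathsf n)\le r_j$ and $\mathbb E\,v_k^{-1/2}\le C/\log(k+2)$.

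*Proof.* From the state $v$, we have $\Pr(s_j\ne\mathsf n)=U_1^{j-1}g(v)$ with $g(v)=1/(1+v)$. By Lemma 1 this is largest at $v=1$. So it is at most $r_j$, and consequently $r_{j+1}\le r_j$. Likewise $\mathbb Ev_k^{-1/2}$ is largest for $v_0=1$, which we now assume.

By (2.5), the probability that $s_1\cdots s_k$ ends with exactly $l$ neutral letters lies between $r_{k-l}/(l+1)$ and $2r_{k-l}/(l+1)$. Summing over $l$ gives
$$\frac12\le\sum_{l=0}^k\frac{r_{k-l}}{l+1}\le1 .$$
The right inequality and monotonicity give $r_k\le1/\log(k+2)$. The left inequality, with $2k$ in place of $k$, gives
$$\frac12\le r_k(1+\log(k+1))+\frac1k\sum_{j<k}r_j .$$
The last term tends to $0$ and all $r_k$ are positive, so the lower bound on $r_k$ follows.

After $l$ final neutral letters we have $v_k\ge l+1$. Hence $\mathbb Ev_k^{-1/2}\le2\sum_lr_{k-l}(l+1)^{-3/2}$. Splitting this sum at $l=k/2$ finishes the proof. ∎

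**Lemma 3.** For every $u$, $\;1/2\le Z_u\le3$.

*Proof.* If $u\ne1^n$, rotate $u$ so that it ends in $0$. Then (2.7) gives $1/2\le Z_u\le2$.

Let $u=1^n$. The word $\mathsf n^n$ has weight $1$. Every other word is $w'\mathsf n^l$, where $l<n$ and $w'$ ends in a non-neutral letter. Its weight is $W(\mathsf n^lw')\le2|J_{\mathsf n^lw'}|$. By (2.5) and Lemma 2, these weights sum to at most $2\sum_{l<n}r_{n-l}/(l+1)\le2$. ∎

## 3. Loss of memory and the map $\lambda$

Let $\|\cdot\|$ be the total variation norm, which is the $L^1$ norm on densities.

**Lemma 4.** For $\alpha,\alpha'\in\mathcal C$ and $u\in\{0,1\}^n$,
$$\|(T_u)_*\alpha-(T_u)_*\alpha'\|\le2(2/3)^{N(u)},\qquad d((T_u)_*\alpha,(T_u)_*\alpha')\le\frac C{\log(n+1)}.$$
Moreover $d((T_{1^n})_*\alpha,\delta_0)\le C/\log(n+1)$.

*Proof.* Push-forwards do not increase $\|\cdot\|$, so for the first bound we may assume that $u$ ends in $0$. The density of $(T_u)_*\kappa_v$ at $x$ is then $U_ug(v)$, where $g(v)=k_{\min(v,2)}(x)$. By (2.3), $\operatorname{var}g\le1$, and Lemma 1 applies.

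The second bound follows from the first if $N(u)+1>\sqrt n$. Otherwise $u$ has a maximal run of ones of length $k\ge\sqrt n-1$. By Lemma 2, the image of $\alpha$ at the end of this run is a mixture $\mathbb E\kappa_v$ with $\mathbb Ev^{-1/2}\le C/\log(n+1)$. The same holds for $\alpha'$.

Suppose the run ends the word. We have $\kappa_v(y,1]=(1-y)/(1-y+vy)\le(vy)^{-1/2}$, so $d(\kappa_v,\delta_0)\le2v^{-1/2}$. Both images are therefore within $C/\log(n+1)$ of $\delta_0$. This also proves the last assertion.

Suppose instead that the run is followed by a zero. Since $\psi_{0,a}(v)-1\le1/v$, (2.3) gives $\|(T_0)_*\kappa_v-\kappa_1\|\le1/v$. After that zero, both images are within $C/\log(n+1)$ of $\kappa_1$ in total variation. The remaining maps do not increase their total variation distance. ∎

Put $\nu_u=(T_u)_*\kappa_1$. Identify each $m\in\mathcal I$ with its invariant extension to $\{0,1\}^{\mathbb Z}$, and call $\cdots\omega_{-1}\omega_0$ the *past* of $\omega$. By Lemma 4, the limit
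$$\nu_\omega=\lim_{n\to\infty}\nu_{\omega_{-n}\cdots\omega_0}$$
exists in the metric $d$, uniformly over all $\omega$. So $\omega\mapsto\nu_\omega$ is continuous.

The norm $\|\cdot\|$ is weakly lower semicontinuous. Hence, if the past of $\omega$ ends with $u$ and $\alpha\in\mathcal C$,
$$\|\nu_\omega-(T_u)_*\alpha\|\le2(2/3)^{N(u)},\qquad d(\nu_\omega,(T_u)_*\alpha)\le\frac C{\log(|u|+1)}.\tag{3.1}$$

Define
$$\lambda(m)=\int\nu_\omega\,dm(\omega).$$
This map is continuous and affine.

By Poincaré recurrence, $m$-almost every $\omega$ either consists of ones or has infinitely many zeros in its past. In the first case $\nu_\omega=\delta_0$. In the second case $\nu_\omega$ is absolutely continuous, by (3.1). This gives the decomposition stated in Theorem A.

By (3.1), $\lambda(\beta_p)$ is the total variation limit of
$$\sum_{|u|=n}\beta_p[u]\nu_u=\big((1-p)(T_0)_*+p(T_1)_*\big)^n\kappa_1 .$$
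It is therefore stationary and absolutely continuous, so it equals $\lambda_p$.

## 4. Proof of Theorem A

**Proposition 5.** Let $0<\delta<1$, $\ell=\lceil e^{1/\delta}\rceil$ and $n\ge\ell^2$. Let $u\in\{0,1\}^n$, and let $\omega$ be its two-sided periodic extension. For every 1-Lipschitz $f$ and all $c_0,\dots,c_{n-1}\in[0,1]$,
$$\mathbb P_u\Big\{\Big|\frac1n\sum_{i<n}c_i\big(f(T_{\omega|i}x)-\nu_{\theta^i\omega}(f)\big)\Big|>C\delta\Big\}\le4(n+1)\,e^{-\delta^2n/(4\ell)}.$$

*Proof.* First let $x$ have Lebesgue distribution. Put $X_i=f(T_{\omega|i}x)$, and let $\mathcal F_j$ be generated by the first $j$ digits of $x$. For $\ell\le i<n$ set
$$Y_i=\mathbb E[X_i\mid\mathcal F_{i+\ell}]-\mathbb E[X_i\mid\mathcal F_{i-\ell}].$$
By (2.1), the first term is within $1/(\ell+1)$ of $X_i$. By (2.4) and (3.1), the second is within $C/\log(\ell+1)$ of $\nu_{\theta^i\omega}(f)$. Hence $|X_i-\nu_{\theta^i\omega}(f)-Y_i|\le C\delta$.

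Along each residue class modulo $2\ell$, the variables $c_iY_i$ are martingale differences bounded by $1$. Apply Hoeffding's lemma within each class and Hölder's inequality across the classes. This gives $\mathbb E\exp(z\sum c_iY_i)\le e^{\ell z^2n}$ for all real $z$. So the set where $|\sum c_iY_i|>\delta n$ has Lebesgue measure at most $2e^{-\delta^2n/(4\ell)}$.

The terms with $i<\ell$ contribute at most $\ell\le\delta n$. By (2.1), replacing an irrational $x\in J_w$ by $x_w$ changes $\sum c_iX_i$ by at most $\log(n+1)\le\delta n$. Thus, for a suitable $C$, whenever $x_w$ lies in the stated event, almost all of $J_w$ lies in the set above. Finally $\mathbb P_u\{x_w\}\le2(n+1)|J_w|$, by (2.7) and Lemma 3. ∎

*Proof of (a).* With $\omega$ as in Proposition 5, $\lambda(m_u)=\frac1n\sum_{i<n}\nu_{\theta^i\omega}$. The 1-Lipschitz functions vanishing at $0$ have a $\delta$-net of size $e^{C/\delta}$ in the supremum norm. Proposition 5 with $c_i=1$ therefore gives, for an absolute $C_1\ge1$,
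$$\mathbb P_u\{d(V_u,\lambda(m_u))>C_1\delta\}\le4(n+1)\,e^{C_1/\delta}\,e^{-\delta^2n/(4\ell)}.$$
Take $\delta=\varepsilon/C_1$. If $C$ is large enough and $n\ge e^{C/\varepsilon}$, then
$$n\ge\ell^2,\qquad\frac{\delta^2}{4\ell}\ge2e^{-C/(2\varepsilon)},\qquad\log\big(4(n+1)e^{C_1/\delta}\big)\le\sqrt n\le ne^{-C/(2\varepsilon)}.$$
The probability is then at most $\exp(-ne^{-C/(2\varepsilon)})$, which proves (a).

*Proof of (b).* For the upper bound, take $\varepsilon=2C/\log n$ in (a) and use $d\le1$. The middle inequality is convexity.

For the lower bound take $u=1^n$, so that $\lambda(m_u)=\delta_0$ and $\xi_u=\mathbb P_u$. If the first letter of $w$ is not neutral, then $x_w\ge1/2$. By rotation invariance, this event has the same probability as the event that the last letter is not neutral. By (2.7) and Lemma 3, that probability is at least $r_n/6$. Hence $d(\xi_u,\delta_0)\ge r_n/12\ge c/\log n$.

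*Proof of (c).* By (b), $\mathbb E_uF(V_u)-F(\lambda(m_u))\to0$ as $|u|\to\infty$, for each continuous $F$. So (1.1) holds with limit $\alpha$ exactly when $\lambda(m_{\omega|n})\to\alpha$. Since $\mathcal I$ is compact and $\lambda$ is continuous, this is the stated condition.

If $m$ is ergodic, then $m$-almost every sample is generic. The annealed statement follows from Lemma 3 and bounded convergence. ∎

## 5. Proof of Theorem B

The next estimate describes, in total variation, the digits of a weighted cycle in any window $u'$. Below, $w'$, $w''$ and $w^j$ range over the words with signs $u'$, $u''$ and $u^j$.

**Proposition 6.** If $u=u'u''$, where $u'$ may be empty, then
$$\sum_{w'}\Big|\sum_{w''}W(w'w'')-\nu_{u''}(J_{w'})\Big|\le C(2/3)^{N(u'')/3}.$$

*Proof.* Let $r=\lfloor N(u'')/3\rfloor$. The left side is at most $4$, so assume $r\ge1$. Write $u''=u^1u^2u^3$, where each piece has at least $r$ zeros and $u^1$ ends in $0$. Rotate $w'w''$ to $w=w^2w^3w'w^1$. By (2.7),
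$$W(w'w'')=|J_w|\,k_{\psi_w(1)}(x_w).$$
We make three approximations. Each error below is summed over all the words involved.

First put $G(w^1,w^2)=k_{\psi_{w^1}(1)}(\phi_{w^2}(0))\le2$. The states $\psi_w(1)$ and $\psi_{w^1}(1)$ lie in $[1,2]$, and by (2.6) they differ by at most $C2^{-r}$. The points $x_w$ and $\phi_{w^2}(0)$ lie in $J_{w^2}$, which has length at most $2^{-r}$. By (2.3), replacing $W(w'w'')$ by $|J_w|G(w^1,w^2)$ costs at most $C2^{-r}$.

Next, (2.4) gives
$$\sum_{w^3}|J_w|=|J_{w^2}|\cdot\big((T_{u^3})_*\kappa_{\psi_{w^2}(1)}\big)(J_{w'w^1}).$$
We have $\nu_{u''}=(T_{u^3})_*\nu_{u^1u^2}$ with $\nu_{u^1u^2}\in\mathcal C$. By Lemma 4, replacing the last factor by $\nu_{u''}(J_{w'w^1})$ costs at most $4(2/3)^r$.

We are left with
$$\sum_{w^1}\nu_{u''}(J_{w'w^1})\sum_{w^2}|J_{w^2}|\,G(w^1,w^2).$$
The inner sum is a Riemann sum, of mesh at most $2^{-r}$, for a 4-Lipschitz probability density. Replacing it by $1$ costs at most $4\cdot2^{-r}$ and leaves $\nu_{u''}(J_{w'})$. ∎

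*Proof of (a).* Split $u=u'u''$ with $N(u')=\lfloor N(u)/2\rfloor$, and note that $x_{w'w''}\in J_{w'}$. For any $y$, at most one interval $J_{w'}$ meets both $[0,y]$ and $(y,1]$. By (2.6), its $\nu_{u''}$-measure is at most $2^{-N(u')}$. Proposition 6 and (3.1) therefore give, whenever the past of $\omega$ ends with $u$,
$$\sup_y\big|Z_u\mathbb P_u[0,y]-\nu_\omega[0,y]\big|\le C\rho^{N(u)}.\tag{5.1}$$
Taking $y=1$ bounds $|Z_u-1|$. Averaging (5.1) over the rotations of $u$, with periodic $\omega$, and using (2.2) bounds $D(\xi_u,\lambda(m_u))$.

*Proof of (b).* The number $\beta_p[u]$ is invariant under rotation, so $Z_{p,n}\xi_{p,n}=\sum_u\beta_p[u]Z_u\mathbb P_u$. Integrate (5.1) against $\beta_p$, with $u=\omega_{1-n}\cdots\omega_0$. Since $\sum_u\beta_p[u]\rho^{N(u)}=\gamma^n$, both upper bounds follow.

The word $(0,1)^n$ gives $\xi_{p,n}$ an atom at $(\sqrt5-1)/2$ of mass at least $\frac13((1-p)/3)^n$. As $\lambda_p$ has no atoms, the lower bound follows.

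*Proof of (c).* Integration by parts gives $|\alpha(f)-\alpha'(f)|\le\operatorname{var}(f)D(\alpha,\alpha')$. Also $N(\omega|n)/n\to1-p$ almost surely. If $m\mapsto\lambda(m)(f)$ is constant, the assertion now follows from (a).

In general, put $\Phi(\omega)=\nu_\omega(f)-\lambda_p(f)$. This is a continuous function of the past with $\beta_p$-mean zero. For $i<n$, the $i$-th shifts of $\omega$ and of the periodic extension of $\omega|n$ both have pasts ending with $\omega|i$. So (a) and (3.1) give
$$nE_n=\sum_{i<n}\Phi(\theta^i\omega)+O_f\Big(n\rho^{N(\omega|n)}+\sum_{i<n}(2/3)^{N(\omega|i)}\Big).$$
The error term is almost surely bounded in $n$.

For a function $g$ of the past, let $Ag(\omega)=(1-p)g(\omega0)+pg(\omega1)$, where $\omega e$ means the past with $e$ appended. The function $A^i\Phi$ has mean zero, and by (3.1) its oscillation is at most $4\|f\|_\infty\gamma^i$. Hence $\Gamma=\sum_{i\ge0}A^i\Phi$ is continuous and $\Phi=\Gamma-A\Gamma$. With $\Delta(\omega)=\Gamma(\omega1)-\Gamma(\omega0)$, this becomes
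$$\Phi=\Gamma-\Gamma\circ\theta+(\omega_1-p)\Delta .\tag{5.2}$$

Up to an almost surely bounded term, $nE_n$ is therefore the martingale $\sum_{i<n}(\omega_{i+1}-p)\Delta(\theta^i\omega)$. Its increments are bounded, stationary and ergodic, with variance $\tau^2=p(1-p)\int\Delta^2d\beta_p$. When $\tau>0$, such a martingale satisfies the central limit theorem [Bi] and the law of the iterated logarithm [St] with this variance.

If $\tau=0$, then $\Delta\equiv0$, because $\Delta$ is continuous and $\beta_p$ has full support. Integrating (5.2) then gives $\lambda(m)(f)=\lambda_p(f)$ for every $m\in\mathcal I$. So $\tau>0$ in the nonconstant case. The last assertion follows from $\lambda(\delta_{1^\infty})=\delta_0$. ∎

## 6. Proof of Theorem C

We first prove an LDP for independent digits, and then tilt by a bounded continuous function.

Let $q(a)=1/(a(a+1))$. Let $Q_n$ be the law of the word with signs $u=u(n)$ and i.i.d. digits of law $q$. Let $\mu\in\mathcal M_m$ and $z\in\{0,1\}^l$. Denote by $\mu^z$ the conditional law of the first $l$ digits given that the first $l$ signs are $z$. If $m[z]=0$, put $\mu^z=q^{\otimes l}$. With $H(\cdot|\cdot)$ denoting relative entropy, define
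$$H_l(\mu)=\sum_zm[z]\,H(\mu^z\,|\,q^{\otimes l}).$$
This is a convex function on $\mathcal M_m$.

**Step 1: exponential tightness.** The invariant measures with $\int\log a_1\,d\mu\le M$ form a closed and tight set, hence a compact one. By Markov's inequality, $L_w$ lies outside this set with $Q_n$-probability at most $e^{-nM/2}(\sum_aq(a)\sqrt a)^n$. The series converges.

Moreover $L_w$ is invariant, and its sign sequence has law $m_{u(n)}\to m$. So every $\mu\notin\mathcal M_m$ has a neighbourhood of probability zero for all large $n$.

**Step 2: local upper bound.** Let $\mu\in\mathcal M_m$. Let $F$ be a bounded function on $S^l$ with $\int e^{F(z,\cdot)}dq^{\otimes l}=1$ for each $z$. Disjoint blocks are independent, so Hölder's inequality over the residue classes modulo $l$ gives
$$\mathbb E_{Q_n}\exp\Big(\frac1l\sum_{i=0}^{n-l}F(s_{i+1}\cdots s_{i+l})\Big)\le1 .$$
The exponent differs from $\frac nlL_w(F)$ by at most $\|F\|_\infty$. By the variational formula for relative entropy, the supremum of $\mu(F)$ over such $F$ is $H_l(\mu)$. Markov's inequality now gives
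$$\inf_{G\ni\mu}\limsup_n\frac1n\log Q_n(L_w\in G)\le-\sup_l\frac{H_l(\mu)}l,\tag{6.1}$$
where $G$ ranges over open neighbourhoods of $\mu$.

**Step 3: local lower bound.** Every such $G$ contains a set of the form
$$\{\mu':\mu'(B)>\mu(B)-\varepsilon\text{ for all }B\in\mathcal B\},$$
where $\mathcal B$ is a finite family of cylinders and $0<\varepsilon<1$. Let $l_0$ bound their lengths. Take any $l>l_0/\varepsilon$ with $H_l(\mu)<\infty$.

Define a new law $Q_n'$ on the digits as follows. Cut $\{1,\dots,n\}$ into intervals of length $l^2$ and a shorter remainder. In each full interval, independently, choose a uniform offset in $\{0,\dots,l-1\}$, and place $l-1$ consecutive blocks of length $l$ after that offset. Given the offsets, fill the blocks independently, using $\mu^z$ on a block with signs $z$. Draw all other digits independently from $q$.

Each interval $(i,i+l]$ is a block with probability $1/l$, except for $n/l+O(l^2)$ values of $i$, for which the probability is $0$. The frequency of $z$ in $u(n)$ tends to $m[z]$. By convexity and additivity of relative entropy,
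$$H(Q_n'|Q_n)\le\frac nlH_l(\mu)+o(n).$$

For $B\in\mathcal B$, let $Y_B$ count the occurrences of the word defining $B$ that lie inside a block. Then $Y_B\le nL_w(B)$. By invariance of $\mu$,
$$\frac1n\mathbb E_{Q_n'}Y_B\ge\frac{l-l_0+1}l\,\mu(B)-\frac1l+o(1)\ge\mu(B)-\frac{l_0}l+o(1).$$
Also $Y_B$ is a sum of at most $n$ independent variables bounded by $l^2$. Chebyshev's inequality gives $Q_n'(L_w\in G)\to1$.

The entropy inequality $Q'(E)\log(1/Q(E))\le H(Q'|Q)+\log2$ now yields $\liminf_n\frac1n\log Q_n(L_w\in G)\ge-H_l(\mu)/l$. This bound is trivial when $H_l(\mu)=\infty$, so it holds for all large $l$. Hence
$$\inf_{G\ni\mu}\liminf_n\frac1n\log Q_n(L_w\in G)\ge-\liminf_l\frac{H_l(\mu)}l .\tag{6.2}$$

Comparing (6.1) and (6.2) shows that $H_\infty=\lim_lH_l/l$ exists and equals $\sup_lH_l/l$. In particular it is convex. Put $H_\infty=\infty$ off $\mathcal M_m$. Matching local bounds and exponential tightness imply the full LDP with a good rate function [DZ, Theorem 4.1.11 and Lemma 1.2.18]. So the LDP holds under $Q_n$ with rate $H_\infty$.

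**Step 4: tilting.** By (2.1), the formula $\{\pi(\mathbf s)\}=\bigcap_nJ_{s_1\cdots s_n}$ defines a continuous map $\pi:\Sigma\to[0,1]$. It satisfies $\pi_*L_w=V_u(x_w)$. The function
$$g(\mathbf s)=\log\frac{a_1(a_1+1)}{(a_1+\pi(\sigma\mathbf s))^2}$$
is continuous, and $|g|\le\log2$. For $w\in S^l$ and $\mathbf s\in[w]$, the chain rule gives
$$|\phi_w'(\pi(\sigma^l\mathbf s))|=q(a_1)\cdots q(a_l)\exp\sum_{i<l}g(\sigma^i\mathbf s).\tag{6.3}$$
In particular $\mathbb P_u\{x_w\}=Z_u^{-1}e^{nL_w(g)}Q_n(w)$.

Tilting by a bounded continuous functional preserves the LDP. It subtracts that functional from the rate and adds the exponential growth rate of the normalising constant [El, Theorem II.7.2]. That growth rate is $0$ by Lemma 3. So the LDP holds under $\mathbb P_{u(n)}$ with the good convex rate function $H_\infty(\mu)-\mu(g)$.

By (6.3), (2.7) and (2.3), for $\mu\in\mathcal M_m$,
$$\sum_{w\in S^l}\mu[w]\log\frac{\mu[w]}{m[\bar w]|J_w|}=H_l(\mu)-l\mu(g)+O(\log(l+1)).$$
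Thus the rate function is $I_m$.

The Lyapunov exponent is $\chi(\mu)=2\int\log(a_1+\pi(\sigma\mathbf s))\,d\mu$. If it is finite, then so is $-\int\log q(a_1)\,d\mu=\chi(\mu)+\mu(g)$. The partition into 1-cylinders then has finite entropy. Expanding $H_l$ gives $H_\infty(\mu)=\chi(\mu)+\mu(g)-h(\mu)+h(m)$, which is the stated formula.

**Step 5: the zero of $I_m$.** The infimum $0$ is attained because $I_m$ is good. Let $I_m(\mu)=0$. For a binary word $z$ and a 1-Lipschitz $f$, put $F(\mathbf s)=1_{[z]}(\bar{\mathbf s})f(\pi(\mathbf s))$.

Apply Proposition 5 with $c_i=1_{[z]}(\theta^i\omega)$, and use $m_{u(n)}\to m$ and the continuity of $\omega\mapsto\nu_\omega$. It follows that any fixed deviation of $L_w(F)$ from $\int_{[z]}\nu_\omega(f)\,dm$ has exponentially small probability. The LDP lower bound then forces
$$\mu(F)=\int_{[z]}\nu_\omega(f)\,dm(\omega).$$
These integrals determine the law of $(\bar{\mathbf s},\pi(\mathbf s))$ under $\mu$.

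Iterating the maps recovers $\mathbf s$ from this pair, unless $\pi(\sigma^i\mathbf s)=1$ for some $i$. But $\pi^{-1}(1)$ is the single nonperiodic point $(0,1)\mathsf n^\infty$, which is null for every invariant probability. So $\mu$ is unique. ∎

## 7. Proof of Theorem D

**Galois conjugates.** For $v>1$ put $\zeta(v)=1/(1-v)<0$. In the notation of §2, $\zeta(\psi_s(v))=-b$. Regarding $\phi_s$ as a Möbius map, we get $\phi_s(\zeta(\psi_s(v)))=\zeta(v)$.

If $w\ne\mathsf n^n$, then $\psi_w$ maps $[1,\infty)$ continuously into $(1,n+1]$. So it has a fixed point $v_w$ there. Then $\zeta(v_w)$ is a negative fixed point of $\phi_w$, and it must be $x_w^\dagger$. Substituting $v_w=1-1/x_w^\dagger$ gives
$$K(x_w,y)=k_{v_w}(y).$$

**Comparison with $\nu_u$.** The density of $\nu_u$ is $\dot\nu_u=\sum_{\bar w=u}|J_w|k_{\psi_w(1)}$. We claim that
$$\Big|Z_u\int K(x,y)\,d\mathbb P_u(x)-\dot\nu_u(y)\Big|\le Cn\rho^{N(u)}.\tag{7.1}$$
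All the kernels involved are at most $n+1$, so we may assume $N(u)\ge2$. Write $u=u''u'$ with $N(u')=\lfloor N(u)/2\rfloor$, and correspondingly $w=w''w'$.

By (2.6) and (2.3), both $k_{v_w}$ and $k_{\psi_w(1)}$ are within $(n+1)2^{1-N(u')}$ of $k_{\psi_{w'}(1)}$. Moreover $\sum_{w''}|J_{w''w'}|=\nu_{u''}(J_{w'})$ and $W(w''w')=W(w'w'')$. So (7.1) follows from Proposition 6.

**The annealed formula.** Let $f_n=\sum_{|u|=n}\beta_p[u]\dot\nu_u$. Put $g(v)=k_{\min(v,n+2)}(y)$, so that $\operatorname{var}g\le n+1$. Then $\dot\nu_u(y)=U_ug(1)$ and $\dot\nu_{eu}(y)=U_eU_ug(1)$. Lemma 1 gives
$$\|f_{n+1}-f_n\|_\infty\le2(n+1)\gamma^n .$$
By §3 the uniform limit of $f_n$ is $h_p$, so $\|f_n-h_p\|_\infty=O_p(n\gamma^n)$. Now average (7.1) with weights $\beta_p[u]$. The formula follows from $Z_{p,n}\xi_{p,n}=\sum_u\beta_p[u]Z_u\mathbb P_u$ and $Z_{p,n}=1+O(\gamma^n)$.

**The quenched formula.** Let $\omega$ be $\beta_p$-generic and $u=\omega|n$. Then $n\rho^{N(u)}\to0$ and $Z_u\to1$. By (2.2) and (7.1), it suffices to show that $\frac1n\sum_{i<n}\dot\nu_{u^{(i)}}(y)\to h_p(y)$.

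By (3.1), the measures with these densities differ from $\lambda(m_u)$ by $o(1)$, so they converge weakly to $\lambda_p$. The densities are nonincreasing, so their values at $y$ lie between their averages over $[y,y+\varepsilon]$ and $[y-\varepsilon,y]$. Let $n\to\infty$ and then $\varepsilon\to0$.

**Derivatives at $0$.** Run the chain from $v_0=1$ with signs drawn from $\beta_p$. Then $f_n=\mathbb E\,k_{v_n}$. By (2.5), for integers $0\le l\le n$,
$$\Pr(v_n>l+1)\le p^l,\qquad\Pr(v_n\ge l+1)\ge\frac{p^l}{l+1}.$$
The laws of $v_n$ are therefore tight. Any limit point $\eta$ satisfies the same two bounds for all $l$, and $h_p=\int k_v\,d\eta(v)$.

All moments of $\eta$ are finite, so we may differentiate under the integral:
$$(-1)^jh_p^{(j)}(y)=(j+1)!\int\frac{v(v-1)^j}{(1+(v-1)y)^{j+2}}\,d\eta(v).$$
This proves complete monotonicity.

Put $M_j=\int v(v-1)^jd\eta$ and $\Lambda=\log(1/p)$. For $j\ge1$, the upper tail bound gives
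$$M_j\le\sum_{l\ge0}(l+2)^{j+1}p^l\le p^{-3}\int_0^\infty z^{j+1}e^{-\Lambda z}dz=\frac{(j+1)!}{p^3\Lambda^{j+2}}.$$
The lower tail bound with $l=\lceil j/\Lambda\rceil$ gives
$$M_j\ge l^jp^l\ge p\Big(\frac j{e\Lambda}\Big)^j .$$
By Stirling's formula, $(M_j/j!)^{1/j}\to1/\Lambda$. Since $|h_p^{(j)}(0)|=(j+1)!M_j$, the stated limit follows. In particular the Taylor series of $h_p$ at $0$ has radius of convergence zero. ∎
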